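# The maximal rank of skew-symmetric tensors

Claude

*Autonomous unpublished manuscript*

**Introduction:**

Catalisano, Geramita and Gimigliano [CGG] asked two questions about sums of decomposable vectors in $\wedge^kK^n$. How many summands does a general $k$-vector need, and how many suffice for every $k$-vector? Call the answers $E(k,n)$ and $D(k,n)$. A count of parameters gives
$$
\frac{\binom nk}{k(n-k)+1}\le E(k,n)\le D(k,n).
$$

The first question concerns the secant varieties of the Grassmannian, and much is known about it. Baur, Draisma and de Graaf [BDG] conjectured the exact answer, and Abo, Ottaviani and Peterson [AOP] found the asymptotics for $k=3$. Blomenhofer and Casarotti [BC] proved that $E(k,n)$ exceeds the parameter count by at most $k(n-k)+1$.

Dimensions of secant varieties give much less information on the second question, since special tensors can have more than the generic rank. Blekherman and Teitler [BT] proved $D\le 2E$, and [BHMT] improved this to $2E-1$. Small cases are treated in [ABMM] and [BS]. For tensors without symmetry, Buczyński and Michałek [BM] recently removed the constant factor in order three: the maximal rank of $n\times n\times n$ tensors is $n^2/3+O(n^{3/2})$.

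In this paper we show that the parameter count also answers the second question, up to an additive error which is polynomial in $n$ and independent of $k$. For all $2\le k\le n/2$ we prove (Theorem 3.1) that
$$
D(k,n)\le \frac{\binom nk}{k(n-k)+1}+n^{20}.
$$
This holds over $\mathbb C$, over $\mathbb R$ and over the $p$-adic fields. When $k$ is proportional to $n$ the main term is exponential, so the error is bounded by a power of the logarithm of the rank. In Section 4 we obtain the same result for sums of pure spinors. We do not determine $D(k,n)$ exactly, and the bound says nothing for small $k$.

As for the method, we start from the criterion of [BM]: it is enough to find a short decomposition of zero whose tangent spaces span. We build one in stages. Each stage consists of orbits of a large group of sign changes, which splits the Plücker coordinates into classes of polynomial size. The sum of the orbits lies in a single class, so it is cheap to cancel. The main point is to choose the group so that the tangent spaces stay independent in *every* class. For this we combine three known ideas: the stationarity argument of Ådlandsvik [A], as developed in [BC]; the isotropic position of Barthe [Ba] and Forster [F]; and a matrix version of the potential used for linear hashing by Jaber, Kumar and Zuckerman [JKZ].

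## 1. Preliminaries, Grassmannians and Decompositions of Zero.

Throughout, $K$ is $\mathbb R$, $\mathbb C$ or a finite extension of $\mathbb Q_p$. We write $D_K(k,n)$ for the least $s$ such that every element of $V=\wedge^kK^n$ is a sum of at most $s$ decomposable vectors over $K$. The generic rank $E(k,n)$ is taken over $\mathbb C$. By duality we may assume $2\le k\le l=n-k$. Put
$$
N=\binom nk,\qquad m=kl,\qquad h=m+1.
$$

Let $X$ be the cone of nonzero decomposable vectors. It is smooth of dimension $h$, and its rational points are Zariski dense. Its tangent space at $x$ is denoted $T_x$.

The standard basis vectors $e_I$ of $V$ and the Plücker coordinates $p_I$ are indexed by the set $\mathcal J$ of $k$-subsets of $\{1,\dots,n\}$. Each $e_I$ lies on $X$. For $A\subseteq\mathcal J$, let $\mathrm{pr}_A$ be the coordinate projection onto $\langle e_I: I\in A\rangle$ and let $L_A$ be its kernel.

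**Definition 1.1:** The *cost* $c(L)$ of a subspace $L\subseteq V$ is the least $s\geq0$ for which there are $x_1,\dots,x_s\in X(K)$ with
$$
x_1+\dots+x_s\in L,\qquad L+T_{x_1}+\dots+T_{x_s}=V.
$$

Clearly the cost is $GL_n(K)$-invariant and does not increase when $L$ is enlarged. Using pairs $e_I,-e_I$ we see that
$$
c(L)\le 2\,\mathrm{codim}\,L. \tag{1}
$$
Part i) of the next lemma is the criterion of [BM, Section 2].

**Lemma 1.2:**

*i) $D_K(k,n)\le c(0)$.*

*ii) If $L'$ has the same dimension as $L$ and is close enough to $L$, then $c(L')\le c(L)$.*

*iii) If $x_1,\dots,x_s\in X(K)$ have their sum in $L$, and $L'=L+\sum T_{x_i}$, then $c(L)\le s+c(L')$.*

*Proof:* i) The sum map $X(K)^{c(0)}\to V$ is a submersion at some point over $0$. Its image therefore contains a neighbourhood of $0$. The image is stable under nonzero scalars, so it is all of $V$.

ii) Fix a complement of $L$, and let $\pi_{L'}$ be the projection onto it along $L'$. The expression $\pi_{L'}(\sum x_i)$ is analytic in $L'$ and the $x_i$. For $L'=L$ and a tuple realizing $c(L)$, it vanishes and is submersive in the $x_i$. By the implicit function theorem, it has a zero with the same property for every nearby $L'$.

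iii) Let $\pi:V\to V/L$ be the projection. Choose analytic local parametrizations $\xi_i:T_{x_i}\to X(K)$ with $\xi_i(0)=x_i$ and with differential the identity at $0$. Let the points $y_j^0$ realize $c(L')$. Since their sum lies in $L'$, there are $v_i^0\in T_{x_i}$ with $\sum v_i^0+\sum y_j^0\in L$. The map
$$
\Psi(z,v,y)=\pi\Big(\sum_i\frac{\xi_i(zv_i)-x_i}{z}+\sum_jy_j\Big)
$$
is analytic near $(0,v^0,y^0)$, and $\Psi(0,v,y)=\pi(\sum v_i+\sum y_j)$. Thus it vanishes at $(0,v^0,y^0)$ and is submersive in $(v,y)$ there.

For small $z\ne0$ we can therefore find a zero $(v,y)$ of $\Psi(z,\cdot,\cdot)$ at which this map is a submersion. The points $\xi_i(zv_i)$ and $zy_j$ then have their sum in $L$, and their tangent spaces span $V/L$. ∎

We will measure the waste by the *excess*
$$
\chi(A)=c(L_A)-|A|/h .
$$
Since $L_{\mathcal J}=0$, our goal is to bound $\chi(\mathcal J)$.

We next need to know how tangent spaces project to sets of coordinates. For general $x_1,\dots,x_r\in X(\mathbb C)$, put
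$$
a_r(A)=\dim\mathrm{pr}_A(T_{x_1}+\dots+T_{x_r}),\qquad \mathrm{rk}\,A=a_1(A).
$$
These values are attained at suitable rational points, simultaneously for all $A$. Restricting the $p_I$ to the real tangent space at such a point gives nonzero vectors $v_I\in\mathbb R^h$ with
$$
\mathrm{rk}\,A=\dim\langle v_I:I\in A\rangle .
$$
A *base* is a subset of $\mathcal J$ with $h$ elements and rank $h$.

**Definition 1.3:** A set $P\subseteq\mathcal J$ *carries* the real number $t>0$ if the bases $B\subseteq P$ can be given weights $\mu(B)\ge0$, with sum $t$, so that
$$
w_I=\sum_{B\ni I}\mu(B)\le1\qquad\text{for all } I\in P.
$$

In this situation $\sum w_I=th$. If two disjoint sets carry $t$ and $t'$, their union carries $t+t'$.

The *degree* of $I$ is $|I\setminus\{1,\dots,k\}|$. Let $S_d$ be the set of indices of degree $d$, let $S_{<d}$ be the set of those of smaller degree, and put $t_d=|S_d|/m$. The ratios
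$$
\rho_d=\frac{|S_d|}{|S_{d-1}|}=\frac{(k-d+1)(l-d+1)}{d^2}\qquad(1\le d\le k)
$$
decrease with $d$ and satisfy
$$
1/m\le\rho_d\le m. \tag{2}
$$

**Proposition 1.4:**

*i) Let $1\le d\le k-1$, and let $R\subseteq\mathcal J\setminus S_d$ have at least $t_d$ elements. Then $S_d\cup R$ carries $t_d$.*

*ii) For $2\le d\le k$, the set $P=S_d\cup S_{d-1}$ carries $|P|/h$.*

*Proof:* An open subset of $X$ has as coordinates a scalar $\lambda\ne0$ and a $k\times l$ matrix $Y$. In this chart the $p_I$ with $I\in S_d$ are, up to sign, $\lambda$ times the $d\times d$ minors of $Y$.

Let $1\le d\le k-1$ and differentiate these minors at $Y=(I_k\ \,0)$. The principal minors give the sums $\sum_{a\in J}dy_{aa}$ with $|J|=d$, and these span all the $dy_{aa}$. For $a\ne b$, choose a set $J$ of $d$ rows which contains $a$ but not $b$. The minor with rows $J$ and columns $(J\setminus\{a\})\cup\{b\}$ gives $\pm dy_{ab}$. Hence $\mathrm{rk}\,S_d\ge m$.

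The vector field $\sum y_{ab}\,\partial/\partial y_{ab}-d\,\lambda\,\partial/\partial\lambda$ multiplies $p_I$ by $\deg I-d$. It follows that $\mathrm{rk}\,S_d=m$. It also follows that $m$ independent elements of $S_d$, together with any one index outside $S_d$, form a base.

The permutations of $\{1,\dots,n\}$ which preserve $\{1,\dots,k\}$ preserve ranks and act transitively on each $S_d$. To prove i), apply a uniformly random such permutation to an independent $m$-subset of $S_d$, and add a uniformly random element of $R$. Each index lies in the resulting base with probability at most $1/t_d$. Multiplying this probability distribution by $t_d$ gives the weights.

For ii), the set $P$ contains a base with exactly one element in $S_d$. It also contains a base with $\mathrm{rk}\,S_d$ elements in $S_d$. We claim that
$$
1\le\frac{h\rho_d}{1+\rho_d}\le\mathrm{rk}\,S_d. \tag{3}
$$
The left inequality follows from (2), as does the right one when $d<k$. The maximal minors of $Y$ parametrize the cone over the Grassmannian of $k$-planes in $l$-space, so $\mathrm{rk}\,S_k=h-k^2$. For $d=k$ the right inequality thus says $k^2\rho_k\le h-k^2$. This is $l-k+1\le k(l-k)+1$, which is true.

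By (3) we can choose randomly between the two bases so that the expected number of elements in $S_d$ is $h|S_d|/|P|$. After a random permutation as above, every element of $P$ lies in the chosen base with probability $h/|P|$. ∎

## 2. The case of coordinate subspaces.

In this section we compare the excess of a set of coordinates with that of a smaller set. We begin with a criterion for tangent spaces to be independent. The general relation between $a_r$ and unions of matroids is studied in [MST].

**Lemma 2.1:** *Let $r\ge1$ and $A\subseteq\mathcal J$. Suppose that*
$$
|A\setminus A'|\ge(r+h)(h-\mathrm{rk}\,A')\qquad\text{for all }A'\subseteq A.
$$
*Then $a_r(A)=rh$.*

*Proof:* We work over $\mathbb C$. Put $a_0=0$ and $b_j=a_j(A)-a_{j-1}(A)$. For general points, the space
$$
Q(x;x_1,\dots,x_{j-1})=\{v\in T_x:\ \mathrm{pr}_Av\in\mathrm{pr}_A(T_{x_1}+\dots+T_{x_{j-1}})\}
$$
has dimension $h-b_j$. Hence the $b_j$ are non-increasing, and it suffices to show that $b_r=h$.

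Suppose not. Then $b_r,\dots,b_{r+h}$ all lie between $0$ and $h-1$. So $b_j=b_{j+1}=b<h$ for some $j\le r+h-1$.

Deleting any one of the $x_i$ from $Q(x;x_1,\dots,x_j)$ gives a subspace of the same dimension, hence the same space. As a rational function of the points, this space therefore depends on $x$ alone. Call it $Q(x)$.

Let $Z$ be the span of the spaces $\mathrm{pr}_AQ(x)$ for general $x$. For general $x_1,\dots,x_{j-1}$ we have
$$
Z\subseteq\mathrm{pr}_A(T_{x_1}+\dots+T_{x_{j-1}}).
$$
The space $Z$ is stable under the diagonal torus, and the $e_I$ have distinct weights. So $Z=\langle e_I:I\in A\setminus A'\rangle$ for some $A'\subseteq A$. The inclusion above gives
$$
a_i(A')=a_i(A)-|A\setminus A'|\qquad\text{for } i=j-1,\ j.
$$

In particular $a_j(A')-a_{j-1}(A')=b$. These increments are non-increasing, so $a_j(A')\ge jb$. Since $\mathrm{pr}_{A'}$ kills $Q(x)$, we also have $\mathrm{rk}\,A'\le b$. Therefore
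$$
(r+h)(h-b)\le|A\setminus A'|=a_j(A)-a_j(A')\le j(h-b).
$$
This contradicts $j<r+h$. ∎

We now identify subsets of $\{1,\dots,n\}$ with vectors in $\mathbb F_2^n$. The next lemma supplies the hypothesis of Lemma 2.1 in all the cosets of a subspace at once. For the problem of equidistributing a set among cosets, see [DD] and [JKZ].

**Lemma 2.2:** *Suppose that $P$ carries $t$, and let $0<\varepsilon\le1$. Let $q\geq 1$ be a power of $2$ with $\tau=t/q\ge32nh/\varepsilon^2$. Then there is a subspace $W\subseteq\mathbb F_2^n$ of index $q$ such that, for every coset $C$ of $W$ and every $A'\subseteq P\cap C$,*
$$
|(P\cap C)\setminus A'|\ge(1-3\varepsilon/4)\,\tau\,(h-\mathrm{rk}\,A').
$$

*Proof:* Let $w_I$ be as in Definition 1.3. For symmetric matrices, $F\succeq F'$ means that $F-F'$ is positive semidefinite.

**Step 1: Choice of a metric.** For $g\in SL_h(\mathbb R)$ put
$$
\varphi(g)=\sum_{I\in P}w_I\log|gv_I|^2=\sum_B\mu(B)\log\prod_{I\in B}|gv_I|^2 .
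$$
By Hadamard's inequality for each base, $\varphi$ is bounded below. Given $0<s\le1$, choose $g$ with $\varphi(g)\le\inf\varphi+s^2$.

Let $\pi_I$ be the orthogonal projection onto the line through $gv_I$. The matrix $\Delta=\sum w_I\pi_I-t\,\mathrm{Id}$ has trace zero. Write $|\Delta|$ for its Hilbert–Schmidt norm, and if $\Delta\ne0$ put $H=-\Delta/|\Delta|$. Since $\exp y\le1+y+y^2$ for $|y|\le1$, we have
$$
-s^2\le\varphi(\exp(sH/2)g)-\varphi(g)=\sum w_I\log\mathrm{tr}(\pi_I\exp(sH))\le-s|\Delta|+s^2th .
$$
Hence $|\Delta|\le s(1+th)$. Taking $s$ small, we obtain
$$
\sum_{I\in P}w_I\pi_I\succeq(1-\varepsilon/4)\,t\,\mathrm{Id}. \tag{4}
$$

**Step 2: Choice of $W$.** Define $F(I)=w_I\pi_I$ on $P$ and $F=0$ elsewhere on $\mathbb F_2^n$. Let $\bar F$ be the mean of $F$, and put $\lambda=\varepsilon/(4h)$. For a subspace $W$ and a coset $C$, set
$$
G(C)=\sum_{I\in C}(F(I)-\bar F),\qquad U(C)=\exp(-\lambda G(C)).
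$$
The mean of $G(C)$ over the cosets is zero, and $\exp y\ge1+y$. So the mean of $U(C)$ is $\mathrm{Id}+\Theta$ with $\Theta\succeq0$. Put $\psi(W)=\mathrm{tr}\,\Theta$.

Each $F(I)-\bar F$ has operator norm at most $1$. Thus
$$
\psi(0)\le\lambda^22^{-n}\sum_I\mathrm{tr}\,(F(I)-\bar F)^2\le\lambda^22^{-n}\sum_{I\in P}w_I^2\le\lambda^22^{-n}th .
$$

Let $W$ be a proper subspace. For $v\in\mathbb F_2^n/W$, let $f(v)$ be the mean over $C$ of $\mathrm{tr}(U(C)U(C+v))$. The mean of $f$ is
$$
\mathrm{tr}\,(\mathrm{Id}+\Theta)^2\le h+2\psi(W)+\psi(W)^2 .
$$
By Cauchy–Schwarz, $f$ is largest at $v=0$. Hence some $v\ne0$ has $f(v)$ at most the mean.

We use the Golden–Thompson inequality [Bh, IX.3]: for real symmetric matrices $H_1,H_2$, one has $\mathrm{tr}\exp(H_1+H_2)\le\mathrm{tr}(\exp H_1\exp H_2)$. For $W'=W+\langle v\rangle$ it gives $h+\psi(W')\le f(v)$. Therefore
$$
1+\psi(W')\le(1+\psi(W))^2 .
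$$

Note that $q\le t\le2^n$. Starting from $0$ and repeating this step, we reach a subspace $W$ of index $q$ with
$$
1+\psi(W)\le(1+\psi(0))^{2^n/q}\le\exp(\lambda^2h\tau).
$$

**Step 3: Conclusion.** Every coset $C$ of $W$ satisfies
$$
\mathrm{tr}\,U(C)\le q(h+\psi(W))\le qh\exp(\lambda^2h\tau).
$$
Since $\log(qh)\le2n$, every eigenvalue of $G(C)$ is at least
$$
-2n/\lambda-\lambda h\tau=-8nh/\varepsilon-\varepsilon\tau/4\ge-\varepsilon\tau/2 .
$$
Together with (4), this gives
$$
\sum_{I\in P\cap C}w_I\pi_I\succeq(1-3\varepsilon/4)\,\tau\,\mathrm{Id}.
$$
Take the trace of both sides against the orthogonal projection onto $\langle gv_I:I\in A'\rangle^\perp$, which has rank $h-\mathrm{rk}\,A'$. The terms with $I\in A'$ contribute $0$, and each other term contributes at most $1$. ∎

**Proposition 2.3:** *Let $A=S_{<d}\cup P$, where $P$ consists of indices of degree at least $d$ and carries $t$. Let $0<\varepsilon\le1$ and $0\le u\le(1-\varepsilon)t$, and put $M=32nh/\varepsilon^2$.*

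*i) If $t<M$, then $\chi(A)\le2M|A|/t$.*

*ii) If $t\ge M$, there is a subset $P'\subseteq P$ such that*
$$
|P|-hu\le|P'|\le|P|-hu+ht/M
$$
*and*
$$
\chi(A)\le\chi(S_{<d}\cup P')+2M|A|/t .
$$

*Proof:* Part i) follows from (1).

For ii), choose a power $q$ of $2$ with $M\le\tau=t/q<2M$, and put $r=\lfloor u/q\rfloor$. We will find $P'$ with $|P'|=|P|-hrq$. This size lies in the stated range, because $q\le t/M$. If $r=0$ we take $P'=P$, so suppose $r\ge1$.

Let $W$ be given by Lemma 2.2. We have $r\le(1-\varepsilon)\tau$ and $h\le\varepsilon\tau/4$, so Lemma 2.1 applies to every $P\cap C$. Hence there are rational points $x_1,\dots,x_r\in X$ such that $T=\sum T_{x_i}$ satisfies
$$
\dim\mathrm{pr}_{P\cap C}\,T=rh=\dim T\qquad\text{for every coset }C. \tag{5}
$$

A diagonal matrix $\gamma$ with entries $\pm1$ multiplies $e_I$ by $\gamma^I=\prod_{i\in I}\gamma_i$. Let $\Gamma$ be the group of such matrices with $\gamma^I=1$ for all $I\in W$. It has order $q$, and its characters $\gamma\mapsto\gamma^C$ correspond bijectively to the cosets $C$.

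Choose a coset $C_0$ with $|A\cap C_0|\le|A|/q$. Consider the $rq$ decomposable vectors
$$
\gamma^{C_0}\,(\gamma x_i),\qquad\gamma\in\Gamma,\quad1\le i\le r.
$$
By orthogonality of characters, their sum involves only the $e_I$ with $I\in C_0$. Since the $e_I$ are decomposable, we can add at most $|A|/q$ further points of $X$ to bring the sum into $L_A$.

The tangent spaces at the $rq$ points span $\sum_\gamma\gamma T=\bigoplus_C\mathrm{pr}_{\mathcal J\cap C}\,T$. Put
$$
T'=\bigoplus_C\mathrm{pr}_{A\cap C}\,T .
$$
Lemma 1.2 iii) and the monotonicity of the cost give
$$
c(L_A)\le rq+|A|/q+c(L_A\oplus T'). \tag{6}
$$
By (5), $T'$ has dimension $hrq$, and $\mathrm{pr}_P$ is injective on it.

It remains to degenerate $T'$ to a coordinate subspace. Put $\omega_i=2^i$ for $i\le k$ and $\omega_i=2^i+2^{n+1}$ for $i>k$. The weights $\omega(I)=\sum_{i\in I}\omega_i$ are distinct, and indices of larger degree have larger weight. The *leading index* of a nonzero vector is the index of largest weight in its support.

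The nonzero vectors of $T'$ have exactly $hrq$ distinct leading indices. All of them lie in $P$, since each such vector is supported on $A$ and has a nonzero coordinate in $P$. Let $P'$ be their complement in $P$.

The matrices $g_z=\mathrm{diag}(z^{-\omega_1},\dots,z^{-\omega_n})$ preserve $L_A$. Using an echelon basis of $T'$, we see that
$$
\lim_{z\to0}g_z(L_A\oplus T')=L_{S_{<d}\cup P'}.
$$
By invariance and Lemma 1.2 ii), $c(L_A\oplus T')\le c(L_{S_{<d}\cup P'})$. Substitute this in (6). Since $rq=(|P|-|P'|)/h$ and $1/q<2M/t$, the result follows. ∎

## 3. The maximal rank.

**Theorem 3.1:** *Let $2\le k\le n/2$ and $h=k(n-k)+1$. Then*
$$
\frac1h\binom nk\ \le\ D_K(k,n)\ \le\ \frac1h\binom nk+128\,n^4h^8\ \le\ \frac1h\binom nk+n^{20}.
$$

*Proof:* The lower bound is the parameter count, which is valid over any infinite field. The last inequality holds because $h\le n^2/2$. By Lemma 1.2 i), it remains to prove that $\chi(\mathcal J)\le128\,n^4h^8$.

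Choose $j$ with $|S_j|$ maximal. Then $|S_0|\le\dots\le|S_j|$ and $|S_j|\ge N/n$. If $j\le2$, then $N\le nm^2$ by (2), and (1) suffices. So let $j\ge3$, and let $d_0$ be the one of $j-1,\ j-2$ which has the parity of $k$. Then $1\le d_0\le k-2$.

Say that $A\subseteq\mathcal J$ has *level $d$* if $A=S_{<d}\cup S_d\cup R$, where $R$ consists of indices of degree greater than $d$ and
$$
t_d\le|R|\le\Big(1+\frac1{2m}\Big)t_d .
$$
We keep the remainder $R$ because $S_d$ alone has rank only $h-1$.

**Step 1: From $\mathcal J$ to level $d_0$.** Let $P$ be the set of indices of degree greater than $d_0$. It is a disjoint union of sets $S_d\cup S_{d-1}$, so it carries $t=|P|/h$ by Proposition 1.4 ii). Apply Proposition 2.3 to $A=\mathcal J$ with
$$
\varepsilon=\frac1{nh^3},\qquad M=32n^3h^7,\qquad u=\frac{|P|-t_{d_0}}h .
$$

Since $P\supseteq S_j$, we have $u\ge0$ and $|P|\ge N/n$. By (2),
$$
t_{d_0}\ge|S_j|/m^3\ge\varepsilon N\ge\varepsilon|P|.
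$$
This gives $u\le(1-\varepsilon)t$. It also gives $ht/M\le t_{d_0}/(\varepsilon M)\le t_{d_0}/(2m)$. Finally,
$$
2MN/t\le2Mhn=64\,n^4h^8 .
$$
Thus either $\chi(\mathcal J)\le64\,n^4h^8$ and we are done, or $\chi(\mathcal J)\le\chi(A)+64\,n^4h^8$ for some $A$ of level $d_0$.

**Step 2: From level $d$ to level $d-1$.** Let $A$ have level $d$, with $1\le d\le d_0$. By Proposition 1.4 i), $P=S_d\cup R$ carries $t=t_d$. Apply Proposition 2.3 with
$$
\varepsilon=\frac1{2h^2},\qquad M=128\,nh^5,\qquad u=\frac{|P|-t_{d-1}}h .
$$

We have $t_d/m\le t_{d-1}\le t_d$ and $ht_d\le|P|\le(h+\frac1{2m})t_d$. Hence
$$
0\le u\le\Big(1-\frac1{2mh}\Big)t_d\le(1-\varepsilon)t_d,\qquad\frac{ht_d}M\le\frac{hm\,t_{d-1}}M\le\frac{t_{d-1}}{2m}.
$$
Since $d\le j$, we also have $|A|\le(d+1)mt_d+2t_d\le nht_d$. So $2M|A|/t\le256\,n^2h^6$.

If $t_d<M$, we conclude that $\chi(A)\le256\,n^2h^6$. Otherwise $\chi(A)\le\chi(A')+256\,n^2h^6$ for some $A'$ of level $d-1$.

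As $t_1=1<M$, the process stops at level $1$ at the latest. It has fewer than $n$ steps, and so
$$
\chi(\mathcal J)\le64\,n^4h^8+256\,n^3h^6\le128\,n^4h^8 .
$$
∎

**Corollary 3.2:**

*i) For all $2\le k\le n/2$, the real and the complex maximal rank lie between $E(k,n)$ and $E(k,n)+n^{20}$. So does every rank which occurs on a nonempty Euclidean open subset of $\wedge^k\mathbb R^n$.*

*ii) $D_K(k,n)/E(k,n)\to1$ as $n\to\infty$, uniformly for $14\le k\le n/2$. If $k\ge\alpha n$ for a fixed $\alpha>0$, the convergence is exponentially fast.*

*Proof:* All the ranks in i) are at least $E(k,n)$ by Zariski density, and $E(k,n)\ge N/h$. For ii), note that $h\le kn$, so
$$
0\le\frac{D_K(k,n)}{E(k,n)}-1\le\frac{128\,n^4h^9}{N}\le\frac{128\,k^9n^{13}}{\binom nk}.
$$
This is $O(1/n)$ for $14\le k\le22$. For $23\le k\le n/2$ it is at most $128\,n^{22}/\binom n{23}$. For $k\ge\alpha n$ we use $\binom nk\ge2^k$. ∎

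## 4. Some Final Remarks

The proof used few properties of the Grassmannian, and the spinor varieties share them. Let $n\ge4$, and let $X\subset\wedge^{\mathrm{even}}K^n$ be the cone of nonzero pure spinors. It is the Zariski closure, minus the origin, of the set of vectors $\lambda\exp\eta$ with $\eta\in\wedge^2K^n$.

**Theorem 4.1:** *Every element of $\wedge^{\mathrm{even}}K^n$ is a sum of at most*
$$
\frac{2^{n-1}}{\binom n2+1}+n^{20}
$$
*pure spinors.*

The first term is again the lower bound given by counting parameters.

*Proof:* Take for $\mathcal J$ the set of even subsets of $\{1,\dots,n\}$, and put
$$
\deg I=|I|/2,\qquad k=\lfloor n/2\rfloor,\qquad N=2^{n-1},\qquad m=\binom n2,\qquad h=m+1\le n^2/2 .
$$
The cone $X$ is smooth of dimension $h$, is stable under $GL_n$, has dense rational points and contains every $e_I$. So Lemmas 1.2, 2.1 and 2.2 hold with the same proofs. So does Proposition 2.3, if we take $\omega_i=2^i+2^{n+1}$ for all $i$.

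We check the facts used in Proposition 1.4. The symmetric group is transitive on each $S_d$. The ratios
$$
\rho_d=\frac{(n-2d+2)(n-2d+1)}{2d(2d-1)}
$$
decrease and satisfy (2).

The coordinates indexed by $S_d$ are those of $\lambda\eta^d/d!$. Up to a scalar, the differential of $\eta\mapsto\eta^d$ is multiplication by $\eta^{d-1}$ on $\wedge^2$. Take $\eta$ of rank $2k$, supported on a subspace $V'$ of dimension $2k$. By the Lefschetz isomorphisms $\eta^{k-i}:\wedge^iV'\to\wedge^{2k-i}V'$ for $i=1,2$, this multiplication is injective when $1\le d\le k-1$. As before, $\mathrm{rk}\,S_d=m$ for these $d$, and any index of another degree completes an independent $m$-subset of $S_d$ to a base.

It remains to check the right inequality of (3) for $d=k$. If $n$ is even, then $\rho_k=1/m$ and $\mathrm{rk}\,S_k=1$, so equality holds. If $n$ is odd, then $\mathrm{rk}\,S_k=n$, because $GL_n$ is transitive on the nonzero elements of $\wedge^{n-1}$. The inequality becomes $h\le n+\binom n3$, which holds for $n\ge5$.

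The proof of Theorem 3.1 now applies unchanged. ∎

We have made no attempt to optimize the exponent $20$. The construction cannot give the exact maximal rank as it stands, since at each stage the parameters of the points $x_1,\dots,x_r$ are left unused. The true order of $D_{\mathbb C}(k,2k)-E(k,2k)$, and in particular whether it is bounded, is not decided here.
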